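# An Analytic Proof of the Saddle-Node Route to Hidden Chaotic Attractors in Quadratic Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that hidden attractors are created in saddle-node bifurcations of periodic orbits. In this letter, we prove that this route occurs, and follow it to chaos, in the equilibrium-free system $\dddot x=-\dot x+\gamma x^2+\beta x\ddot x+\alpha$ for which it was proposed. As $\gamma/\beta\to0$ with $\alpha\beta$ near $1/2$, a Poincaré map converges with all derivatives to the explicit family $s\mapsto\lambda[s(1-s)]^{-c}$, where $c>2$ is a constant of the Blasius mixing layer. As $\alpha$ decreases, a hidden cycle is born in a saddle-node bifurcation and doubles its period. Hidden chaotic attractors then occur for a set of parameters of positive measure, and infinitely many hidden cycles coexist for other parameters. The same holds for a quadratic system whose only equilibrium is stable. The proofs use no numerical input.

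---

Oscillations of a nonlinear system are usually found by starting near an unstable equilibrium and waiting. Attractors that can be reached in this way are called self-excited. An attractor whose basin avoids a neighborhood of the equilibria is called hidden [1]. If a system has no equilibrium, or only a stable one, all its oscillating attractors are hidden. Simple quadratic flows of both kinds have been found by computer [2,3].

Stankevich *et al.* [4] observed numerically that hidden attractors of Chua's circuit develop from cycles born in pairs. Kumarasamy *et al.* [5] proposed the saddle-node bifurcation of periodic orbits as a general route. Their evidence was a circuit experiment and numerical continuation, both for the Wang–Chen system [2], and numerical continuation for the system [3]
$$\dot x=y,\qquad \dot y=z,\qquad \dot z=-y+\gamma x^2+\beta xz+\alpha .\tag{1}$$
Rigorous results cover separate parts of this picture. Small cycles have been obtained near degenerate Hopf and zero-Hopf points [6,7]. A horseshoe has been found in the Wang–Chen system with computer assistance [8], but a horseshoe does not attract. Chaotic attractors were recently established for the Rössler system [9], which has unstable equilibria. We know of no proof that (1) has the proposed route, or any chaotic attractor.

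Here we prove both, and we locate the bifurcations asymptotically. We treat (i) a system with one stable equilibrium and (ii) system (1), which has none. We first state the results. We then follow an orbit of (1) through one loop and derive its return map. Finally we analyze this map and transfer the conclusions to case (i).

Let $\alpha,\beta,\gamma>0$. Multiplying the variables by $\beta$ turns (1) into
$$\dot x=y,\qquad \dot y=z,\qquad \dot z=xz-y+a+gx^2,\tag{2}$$
with $a=\alpha\beta$ and $g=\gamma/\beta$. For case (i) we use the quadratic system
$$\begin{aligned}\dot x&=(1+2\delta x)y,\\ \dot y&=(1+\delta x)z+\delta(1+2\delta x)y,\\ \dot z&=xz-(1+2\delta x)y+a+gx^2,\end{aligned}\tag{3}$$
with $\delta>0$. One constant governs both systems. It comes from the Blasius equation
$$X'=Y,\qquad Y'=Z,\qquad Z'=XZ.\tag{4}$$
The equilibrium $(1,0,0)$ of (4) has eigenvalues $0,0,1$. Let $\Gamma$ be the branch of its strong unstable manifold on which $Z<0$.

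**Lemma 1.** *Along $\Gamma$ we have $X\to-\infty$, $X^3Z\to0$ and $Y\to-k$, where $1<k<\infty$.*

*Proof.* Since $Z$ stays negative, $X<1$ is decreasing and concave. Thus $|Z|$ grows at most exponentially, and the solution is global. By concavity $X\to-\infty$ at least linearly, so $Z$ has Gaussian decay and $Y$ has a finite limit.

Regard $W=-Y$ as a function of $\xi=1-X>0$, and put $V=\int_0^\xi W$. Then $WW_\xi=-Z$ and $(WW_\xi)_\xi=(1-\xi)W_\xi$. Integration gives $W_\xi=1-\xi+V/W$, so $W_{\xi\xi}=-VW_\xi/W^2<0$. Concavity gives $V\ge\xi W/2$. Hence $W_\xi\ge1-\xi/2$ and $k>W(2)\ge1$. ∎

Put $c=2k>2$. The orbit $\Gamma$ is the classical laminar mixing layer, whose tabulated profile [10] corresponds to $c\approx2.6$. We do not use this value.

*The route to hidden attractors.* Write
$$G=\ln(1/g),\qquad v=y-a,\qquad w=xz-v+gx^2,$$
so that $w=\dot z$ in (2). On the half-plane $\Sigma=\{y=-G\sqrt g\,x,\ y>G/10\}$ we use the coordinates
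$$s=\frac{ve^{2v}}{(1-2a)x^2},\qquad m=\frac{xw}{v}.\tag{5}$$

**Theorem 1.** *There is a function $\epsilon(g)=g^{2/(2c+1)+o(1)}$ with the following property. Put*
$$a=\tfrac12(1-\epsilon\mu),\qquad \mu=\lambda^{-1/(2c+1)}.\tag{6}$$
*Fix a compact interval $I\subset(0,\infty)$ and a rectangle $Q=[s_0,1-s_0]\times[-\frac12,\frac12]$ with $0<s_0<\frac12$. For small $g$, the first return map $P_\lambda:Q\to\Sigma$ of (2) is defined for all $\lambda\in I$. As $g\to0$ it converges uniformly, with all derivatives in $(s,m,\lambda)$, to*
$$(s,m)\mapsto(f_\lambda(s),0),\qquad f_\lambda(s)=\frac{\lambda}{[s(1-s)]^{c}}.\tag{7}$$

At fixed $\beta$ and $\gamma$, decreasing $\lambda$ means decreasing $\alpha$. Define
$$\lambda_{SN}=\frac{(c+1)^{c+1}c^c}{(2c+1)^{2c+1}},\qquad \lambda_{PD}=\frac{(c-1)^{c+1}c^c}{(2c-1)^{2c+1}},\qquad \lambda_H=p_H^{c+1}(1-p_H)^c,\tag{8}$$
where $p_H$ is the root in $(\frac12,1)$ of $4^cp^{c+1}(1-p)^{c-1}=1$. We show below that $\lambda_H<\lambda_{PD}<\lambda_{SN}$. Choose $I$ with these three values in its interior, and $s_0$ so small that $f_\lambda(s_0)>1$ on $I$.

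By a *chaotic attractor* we mean the support of an ergodic Sinai–Ruelle–Bowen (SRB) measure that has a positive Lyapunov exponent and a basin of positive volume.

**Theorem 2.** *For every sufficiently small $g>0$, system (2) has parameter values $\lambda_1>\lambda_2>\lambda_3$ with the following properties.*

*(a) For $\lambda>\lambda_1$ in $I$, no orbit of $P_\lambda$ stays in $Q$ for all positive and negative times. At $\lambda_1$ exactly one does, and it is a fixed point. It undergoes a nondegenerate saddle-node bifurcation, which creates a stable cycle and a saddle cycle as $\lambda$ decreases.*

*(b) The stable cycle persists down to $\lambda_2$, where it undergoes a supercritical period doubling. Given $N$, if $g$ is small enough, stable cycles with $2,4,\dots,2^N$ loops occur at successively smaller values of $\lambda$.*

*(c) For a set of $\lambda\in(\lambda_3,\lambda_2)$ of positive Lebesgue measure, the flow has a chaotic attractor.*

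*(d) At $\lambda_3$ the saddle cycle has a quadratic homoclinic tangency. Arbitrarily near $\lambda_3$ there are intervals in which a residual set of parameters has infinitely many coexisting stable cycles.*

*As $g\to0$, $(\lambda_1,\lambda_2,\lambda_3)\to(\lambda_{SN},\lambda_{PD},\lambda_H)$. Statements (a)–(d) also hold for (3) when $\delta>0$ is small enough in terms of $g$. System (2) has no equilibrium, and (3) has exactly one, which is asymptotically stable. All these attractors are therefore hidden.*

The mechanism is as follows. An orbit arrives from large negative $x$ close to the line $y=a$, $z=0$. The linearization along this line is Hermite's equation, which is resonant at $a=1/2$. The resonance folds the incoming orbits and produces the factor $s(1-s)$. The orbit then leaves the line, turns around along a rescaled copy of $\Gamma$, and makes one large excursion back to $\Sigma$. This produces the power $-c$.

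Hermite resonances along unbounded orbits, and their analysis by Melnikov integrals, are known from the Falkner–Skan and Nosé equations and the folded node [11–13]. Chaotic attractors created by canards were studied in [14]. The new step is to derive the complete return map of (2).

We allow complex data. Each stage of the orbit is found by integrating a holomorphic equation along a straight segment in the plane of a suitable independent variable, so its end point is holomorphic in the data. For real data the segments are real and time increases along them, so we recover the true orbit. Cauchy's estimates then replace all estimates of derivatives.

Bounds are proved by the usual continuity argument: we assume them up to some point of the segment and show that they persist. The symbols $O$, $o$ and $\asymp$ refer to $g\to0$ and are uniform in the data. The symbol $\tilde O$ allows an extra fixed power of $G$.

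*The turn and the large excursion.* Put $\rho_0^2=4G/(2c+1)$.

**Lemma 2.** *Let $|x_0-\rho_0|<10^{-3}\rho_0$, $|y_0|<10^{-3}\rho_0$ and $|a|<1$. The solution through $(x_0,y_0,-1)$ reaches the plane $y=-G\sqrt g\,x$ at a point that is holomorphic in $(x_0,y_0,a)$. At this point $w=\tilde O(g)$ and*
$$y=F(x_0,y_0,a)=kx_0^2-G/2+o(G).\tag{9}$$

*Proof.* Put $\eta=1/x_0$, $(X,Y,Z)=(\eta x,\eta^2y,\eta^3z)$ and $t=\eta\tau$. This gives (4), with the term $E=-\eta^2Y+\eta^4a+g\eta^2X^2$ added to $Z'$. The initial point is $(1,\eta^2y_0,-\eta^3)$.

Use $q=\ln(-Z)$ as the independent variable, from $3\ln\eta$ to $-\ln30$:
$$\frac{dX}{dq}=\frac YD,\qquad \frac{dY}{dq}=\frac ZD,\qquad D=X+\frac EZ .$$
Assume $|X-1|\le\frac14$ and $|E/Z|\le\frac14$. The direction of the segment tends to the real direction, so integration gives
$$|Y|\le|\eta|/100+3|Z|,\qquad |X-1|\le7|Z|+o(1).$$
Since $|\eta|^3\le|Z|\le1/30$, we obtain $|E/Z|\le1/100+o(1)$, and both assumptions persist.

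Where $Z$ is bounded away from zero, $E/Z\to0$. Hence every limit of these solutions solves the same equations with $D=X$ on $q\le-\ln30$, and satisfies $|X-1|+|Y|\le10e^q$. By uniqueness of the strong unstable manifold, the limit is $\Gamma$.

Fix a large $M$. By continuous dependence over a bounded real interval of $\tau$, the solution comes within $o(1)$ of the point of $\Gamma$ with $X=-M$. By Lemma 1, at this moment
$$x=-Mx_0(1+o(1)),\qquad y=-k_Mx_0^2(1+o(1)),\qquad |x^2w|\le G^3,$$
where $k_M\to k$ as $M\to\infty$.

Now put $y=-r\cos\phi$, $\sqrt g\,x=-r\sin\phi$ and $u=w+v$. Direct differentiation gives
$$\frac{dr}{d\phi}=\frac{u\cot\phi}{r(1-u/r^2)},\qquad x\frac{dt}{d\phi}=-\frac{r\sin\phi}{g(1-u/r^2)},\tag{10}$$
$$\frac{d(x^2w)}{dt}=x\Big[\Big(1+\frac{3y-1}{x^2}\Big)x^2w+(y-1)v+gx^2(y+1)\Big].\tag{11}$$
We integrate from the initial angle $\phi_0=(1+o(1))M\sqrt g/(k_Mx_0)$ to $\phi_1=\pi-\arctan(1/G)$, which corresponds to the required plane. In the rest of this proof, $g$ is small in terms of $M$, and the implied constants do not depend on $M$.

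Assume that $r$ is within $G/50$ of the interval $[3G/10,G]$ and that $|x^2w|\le MG^3$. Then
$$|x|^2\asymp G^2|\sin\phi|^2/g,\qquad G/|x|^2=O(M^{-2}),\qquad u/r^2=O(1/M).$$
The arguments of $r$ and $\sin\phi$ are below $1/10$, so $x\,dt$ has argument near $\pi$. The terms without $w$ in the bracket of (11) are $O(G^3)$. Thus, for large $M$, the quantity $|x^2w|$ decreases whenever it equals $MG^3$. The second assumption persists.

Let $h=1/G+MG^2/|x|^2$, so that $h=O(G)$. We have $u/r=-\cos\phi+O(h)$ and $u/r^2=O((1+h)/G)$. Therefore
$$\frac{dr}{d\phi}=-\frac{\cos^2\phi}{\sin\phi}+O\Big(\frac h{|\sin\phi|}\Big).$$
The error integrates to $O(1+Mg/|\phi_0|^2+MgG^2)=O(G/M)$.

A primitive of $\cos^2\phi/\sin\phi$ is $\ln\tan(\phi/2)+\cos\phi$. Its increment from $\phi_0$ stays within $o(G)$ of $[0,G/2]$ and ends at $G/2+o(G)$. Since $4G/5<k\rho_0^2<G$, the assumption on $r$ persists. At $\phi_1$ we have $|x|\asymp g^{-1/2}$, hence $w=\tilde O(g)$, and
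$$y=k_Mx_0^2-G/2+O(G/M)+o(G).$$
For real data the end point is the next crossing of $\Sigma$. By the identity theorem it is therefore independent of $M$ for all data. Letting $M\to\infty$ proves (9). ∎

We can now choose $\epsilon$. On $\Sigma$, definition (5) reads $\ln[(1-2a)s]=\Lambda_a(y)$, where
$$\Lambda_a(y)=2(y-a)+\ln(y-a)-2\ln y+2\ln G-G.\tag{12}$$
For $\operatorname{Re}y>G/10$ we have $\partial_y\Lambda_a=2+O(1/G)$ and $\partial_a\Lambda_a=O(1)$. In particular, $(s,m)$ are coordinates on $\Sigma$.

For real $\rho$ near $\rho_0$, define $\epsilon>0$ by $\sqrt\pi\,\epsilon^2=\rho^2e^{-\rho^2}$. By (9),
$$\Lambda_{1/2}\big(F(\rho,\tfrac12,\tfrac12)\big)-\ln\epsilon=(c+\tfrac12)(\rho^2-\rho_0^2)+o(G).\tag{13}$$
By the intermediate value theorem, we can fix $\rho=(1+o(1))\rho_0$ so that the left side vanishes. With this choice,
$$L:=\ln(1/\epsilon)=\Big(\frac2{2c+1}+o(1)\Big)G,\qquad g\le\epsilon^{5/2}.$$
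The last inequality uses $c>2$. Put $R=(5L/4)^{1/2}$, so that $e^{R^2}=\epsilon^{-5/4}$.

*The approach to the resonance.* From now on $a$ is given by (6) and $|m|<1$. We let $s$ and $\lambda$ range over fixed complex neighborhoods of their real intervals. These are chosen so thin that the arguments of $s$, $1-s$ and $\mu$ are below $1/20$.

By (12), the initial point on $\Sigma$ has $y=(G-L)/2+O(\ln G)$ and $\operatorname{Im}y=O(1)$. Thus $|x|\asymp g^{-1/2}$ and $\arg(-x)=O(1/G)$.

**Lemma 3.** *The solution reaches $x=-R$ with $v=\epsilon\mu sR^2(1+o(1))$ and $z=O(\epsilon R)$.*

*Proof.* Use $\sigma=\ln(-x)$ as the independent variable, ending at $\ln R$. Along the solution define
$$S=ve^{2v}/x^2,\qquad m=xw/v,\qquad n=m/x-gx^2/v.$$
Initially $S=\epsilon\mu s$. We have $xz=v(1+n)$ and $\dot w=xw+(y-1)z+2gxy$. Consequently
$$\begin{aligned}\frac{d\ln S}{d\sigma}&=2n+\frac{\epsilon\mu(1+n)}y,\\ \frac{dm}{d\sigma}&=\Big(\frac{x^2}y+1-\frac{1+n}y\Big)m+\frac{x(y-1)(1+n)}y+\frac{2gx^3}v .\end{aligned}\tag{14}$$

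Assume $|m|\le1$ and $|\ln S-\ln(\epsilon\mu s)|\le1/10$. In the identity
$$\arg v+2\operatorname{Im}v=\arg S+2\operatorname{Im}\sigma,$$
the two terms on the left have the same sign. Hence $|\arg v|\le1/4$. From $|v|e^{2\operatorname{Re}v}\asymp\epsilon|x|^2$ we then get $|v|\asymp\ln(1+\epsilon|x|^2)$. It follows that $|y|\ge1/3$, $|\arg y|\le1/3$ and $|y|=o(|x|)$.

Treating the cases $\epsilon|x|\le1$ and $\epsilon|x|\ge1$ separately gives
$$g|x|^2/|v|=O(g/\epsilon^2+g|x|^2/G).$$
Thus $n=o(1)$ and
$$\int|n|\,|d\sigma|=O(1/R+\epsilon^{1/2}G+1/G)=o(1).$$
By (14), $\ln S$ changes by $o(1)$.

The second equation in (14) becomes $dm/d\sigma=(x^2/y)m+O(|x|)$. Since $\operatorname{Re}\sigma$ decreases, $m$ is damped at a rate comparable to $|x|^2/|y|$, which is much larger than $|x|$. So $|m|\le1$ persists.

At $x=-R$ we have $ve^{2v}=SR^2$ and $z=v(1+n)/x$, which gives the claim. ∎

*Role of the resonance in creating the fold.* The next passage supplies the factor $s(1-s)$.

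**Lemma 4.** *The solution goes on to a point $(x_0,y_0,-1)$ with $y_0=\frac12+O(G^{-1/2})$ and*
$$x_0^2=\rho^2-\ln[\mu^2s(1-s)]+o(1).\tag{15}$$

*Proof.* First take $x\in[-R,R]$ as the independent variable, with primes denoting $d/dx$. Put
$$b=1/y-2=2(\epsilon\mu-2v)+O(\epsilon^2+|v|^2),$$
where the expansion holds for small $v$. Then
$$v'=2z+e_1,\qquad z'=2(xz-v)+e_2,$$
with $e_1=bz$ and $e_2=b(xz-v)+gx^2/y$.

The linear part has the solution $(v,z)=(H,x)$, where $H=x^2-\frac12$. Let $(J,K)$ be the solution with $J(0)=0$ and $HK-xJ=e^{x^2}$. From $(J/H)'=2e^{x^2}/H^2$ we find
$$J\sim e^{x^2}/x^3,\qquad K\sim e^{x^2}/x^2\qquad(x\to\pm\infty).$$
Write $(v,z)=A(H,x)+B(J,K)$. Then $A=e^{-x^2}(Kv-Jz)$ and $B=e^{-x^2}(Hz-xv)$, and
$$A'=e^{-x^2}(Ke_1-Je_2),\qquad B'=e^{-x^2}(He_2-xe_1).\tag{16}$$
By Lemma 3, the initial values are $A_0=\epsilon\mu s(1+o(1))$ and $B_0=\tilde O(\epsilon^{9/4})$.

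Let $x_+=\max(x,0)$, and assume
$$|v|+|z|\le\epsilon^{9/10}+\epsilon^{7/4}e^{x_+^2}.$$
The right side is at most $2\epsilon^{1/2}$. Then $e_1$ and $e_2$ are $\tilde O(\epsilon^{9/5}+\epsilon^{7/2}e^{2x_+^2})$, and by (16) so is $A-A_0$. Also by (16), $B-B_0$ is $\tilde O(\epsilon^{9/5}e^{-x^2})$ for $x\le0$ and $\tilde O(\epsilon^{9/5})$ for $x\ge0$.

Hence $|v|+|z|=\tilde O(\epsilon+\epsilon^{9/5}e^{x_+^2})$, and the assumption persists. The same bounds give $A=\tilde O(\epsilon)$ and
$$(v,z)=A_0(H,x)+\tilde O(\epsilon^{9/5}e^{x^2}).$$
Substitute this into $He_2-xe_1=b[H(xz-v)-xz]+\tilde O(g)$. The result is
$$B'=e^{-x^2}A_0(2A_0H-\epsilon\mu)(x^2+\tfrac12)+\tilde O(g+\epsilon^{14/5}+\epsilon^{18/5}e^{x^2}).$$
The error integrates to $\tilde O(\epsilon^{47/20})=o(\epsilon^2)$. Moreover,
$$\int_{\mathbb R}e^{-x^2}(x^2+\tfrac12)\,dx=\sqrt\pi,\qquad \int_{\mathbb R}e^{-x^2}H(x^2+\tfrac12)\,dx=\tfrac12\sqrt\pi .$$
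Therefore
$$B(R)=\sqrt\pi A_0(A_0-\epsilon\mu)+o(\epsilon^2)=-\sqrt\pi\,\epsilon^2\mu^2s(1-s)(1+o(1)).\tag{17}$$
At $x=R$ the term $B(J,K)$ dominates. Thus $|z|\asymp\epsilon^{3/4}/R^2$, $|\arg(-z)|\le1/4$ and $v/z=(1+o(1))/R$.

Next use $q=\ln(-z)$ as the independent variable, ending at $q=0$:
$$\frac{dx}{dq}=\frac yD,\qquad\frac{dv}{dq}=\frac zD,\qquad D=x-\frac{v-gx^2}z.$$
Assume $\operatorname{Re}x\ge R/2$, $|x|\le2R$ and $|v|\le5|z|/R$. Then $D=x+O(1/R)$, and integration gives $|v|\le3|z|/R$. Also $d(x^2)/dq=1+o(1)$, so $x^2$ stays within $o(L)$ of $[5L/4,2L]$ and ends at $2L+o(L)$. The assumptions persist, and $y_0=\frac12+O(1/R)$.

On this segment $B=e^{-x^2}x^2z(1+O(1/G))$. By (16),
$$\frac{d\ln B}{dq}=O(|b|+gR/|z|)=O(|z|/R+\epsilon),$$
which integrates to $o(1)$. Following the logarithms continuously from $x=R$, we obtain from (17)
$$-x_0^2+\ln x_0^2=-\rho^2+\ln\rho^2+\ln[\mu^2s(1-s)]+o(1).$$
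Since $x_0^2/\rho^2\to1$, this is (15). ∎

*Proof of Theorem 1.* By Lemma 4, the point $(x_0,y_0,a)$ lies well inside the polydisc of Lemma 2. Its coordinates differ from those of $(\rho,\frac12,\frac12)$ by $O(G^{-1/2})$, $O(G^{-1/2})$ and $O(\epsilon)$.

The error in (9) is holomorphic. By Cauchy's estimates, its three partial derivatives there are $o(G^{1/2})$, $o(G^{1/2})$ and $o(G)$. Therefore
$$F(x_0,y_0,a)=F(\rho,\tfrac12,\tfrac12)+k(x_0^2-\rho^2)+o(1).$$
Let $(\bar s,\bar m)$ be the returning point. By (12), (15) and the choice of $\rho$,
$$\ln(\epsilon\mu\bar s)=\ln\epsilon-2k\ln[\mu^2s(1-s)]+o(1).$$
Since $2k=c$, this says $\bar s=f_\lambda(s)(1+o(1))$. Lemma 2 also gives $\bar m=\tilde O(\sqrt g)$. These limits are uniform on a complex neighborhood of $Q\times I$, so all derivatives converge.

For real data this is the first return to $\Sigma$. Indeed, $y/|x|$ increases during the approach, $|x|=O(\sqrt G)$ during the resonance and the turn, and $\phi$ increases during the excursion. The crossings are transverse, because at both ends $z=O(G\sqrt g)$ while $G\sqrt g\,y\asymp G^2\sqrt g$. In particular, $P_\lambda$ is a diffeomorphism onto its image. ∎

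*Hidden attractors without equilibria.* We now prove Theorem 2 for system (2). The argument uses only that $P_\lambda$ is a smooth family of embeddings that is close to (7), together with finitely many derivatives.

The fixed points of $f_\lambda$ satisfy $\lambda=s^{c+1}(1-s)^c$, and their multiplier is $c(2s-1)/(1-s)$. The multiplier increases with $s$. It equals $1$ at $s_{SN}=(c+1)/(2c+1)$ and $-1$ at $(c-1)/(2c-1)$, which gives $\lambda_{SN}>\lambda_{PD}$ in (8). For $\lambda<\lambda_{SN}$ there are two fixed points. Call the right one $p$; it is repelling.

We have $f_\lambda''>0$ and $\partial_\lambda f_\lambda>0$. The Schwarzian derivative of $f_\lambda$ is negative, because this holds for $s(1-s)$ and, as $c>1$, for $t\mapsto t^{-c}$.

The minimum of $f_\lambda$ is $4^c\lambda$. It equals $1-p$ exactly when
$$\chi(p):=4^cp^{c+1}(1-p)^{c-1}=1.$$
Now $\chi(\frac12)=1$, and $\chi$ has a single critical point in $(0,1)$, a maximum at $(c+1)/(2c)>s_{SN}$. So the root $p_H$ is unique and simple, and it exceeds $s_{SN}$.

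For $\lambda_H\le\lambda<\lambda_{SN}$, the map $f_\lambda$ is a unimodal self-map of $[1-p,p]$. At $\lambda_H$ the critical point and both end points land on $p$. By Singer's theorem [15], all periodic orbits are then repelling, so $\lambda_H<\lambda_{PD}$.

For (a), note that the fold of $f_\lambda$ is nondegenerate. The center manifold theorem [16] applies in a neighborhood of $(s_{SN},0,\lambda_{SN})$ whose size is uniform under small perturbations. It gives a locally invariant curve that contains every orbit staying in this neighborhood for all times. On this curve $P_\lambda$ is $C^3$-close to $f_\lambda$. So it has a nondegenerate fold at some $\lambda_1$ near $\lambda_{SN}$, and the other multiplier is near zero.

It remains to exclude other orbits. Fix a small $\theta>0$, and let $g$ be small and $\lambda\ge\lambda_1$.

- Where $|s-s_{SN}|\ge\theta$, the map increases $s$ by a definite amount.
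- If $\lambda$ is near $\lambda_{SN}$, the strip $|s-s_{SN}|\le\theta$ is mapped into $|s-s_{SN}|<2\theta$. An orbit that meets the complement of the wider strip thus leaves $Q$ in forward or backward time.
- For larger $\lambda$, the coordinate $s$ increases by a definite amount everywhere.

This proves (a).

For (b), the left fixed point is hyperbolic and attracting on $(\lambda_{PD},\lambda_{SN})$, so it persists. Its multiplier crosses $-1$ with nonzero speed. The negative Schwarzian derivative makes the doubling nondegenerate and supercritical, and these conditions also persist [16].

At $\lambda=2^{-2c-1}$ the critical point is fixed, and at $\lambda_H$ the unimodal map is onto. The intermediate value theorem for kneading sequences [15] gives superstable orbits of periods $2,4,8,\dots$ at successively smaller parameters in between. Any finite number of these persist as sinks of $P_\lambda$.

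For (c), we use the rescaling near a homoclinic tangency described in [17]. Let $\kappa(\lambda)>1$ be the multiplier of $p$. Let $\xi$ be a linearizing coordinate near $p$, analytic in $\lambda$ near $\lambda_H$. The preimages of $\frac12$ under the right branch of $f_\lambda$ converge to $p$. Choose one, $\xi_0(\lambda)$, in the domain of $\xi$, with $f_\lambda^j(\xi_0)=\frac12$. In this coordinate
$$f_\lambda^{j+2}(\xi_0+\xi)=\psi(\lambda)+d(\lambda)\xi^2+O(\xi^3),\qquad d\ne0.\tag{18}$$
Since $p_H$ is a simple root, $\psi(\lambda_H)=0\ne\psi'(\lambda_H)$.

For a large integer $\ell$, put
$$U=d\kappa^\ell\xi,\qquad C=d\kappa^\ell(\kappa^\ell\psi-\xi_0).$$
Then $C\in[-3,3]$ parametrizes a small interval of $\lambda$ just above $\lambda_H$. On it, $f_\lambda^{j+2+\ell}$ becomes
$$U\mapsto U^2+C+O(\kappa^{-\ell}).$$
The error is uniform for bounded complex $U$ and $C$, so its derivatives are small too.

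We now apply Berger's theorem [18], which extends the work of Benedicks–Carleson and Mora–Viana [19]. It concerns families of plane maps that are sufficiently $C^2$-close to $(U,m)\mapsto(U^2+C,0)$ for $(U,m,C)\in[-3,3]^3$. For a set of $C$ of positive Lebesgue measure, such a family has an ergodic SRB measure with a positive exponent and a basin of positive area.

Fix $\ell$ large, rescale $m$ by the factor $6$, and then take $g$ small. By Theorem 1, $P_\lambda^{j+2+\ell}$ satisfies the hypothesis. The return times are bounded, so the measure suspends to an SRB measure of the flow with a positive exponent and a basin of positive volume. This proves (c).

For (d), the local stable and unstable manifolds of the saddle of $P_\lambda$ are close to the lines $s=p$ and $m=0$. This closeness includes derivatives and dependence on $\lambda$. Take the piece of the unstable manifold near $\xi_0$ and apply $P_\lambda^{j+2}$.

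The signed distance of the image from the local stable manifold is $C^2$-close to the function (18). It therefore has a nondegenerate critical point, whose critical value crosses zero with nonzero speed at some $\lambda_3$ near $\lambda_H$. This is a generically unfolded quadratic homoclinic tangency. The Jacobian at the saddle is near zero.

The Newhouse–Robinson theorem [20] applies to any smooth family of surface diffeomorphisms that generically unfolds a quadratic tangency of an area-contracting saddle. It gives parameter intervals, arbitrarily near the tangency, in which a residual set of maps has infinitely many sinks. This proves (d).

*Hidden attractors with one stable equilibrium.* At an equilibrium of (3),
$$(1+2\delta x)y=0,\qquad (1+\delta x)z=0,\qquad xz+a+gx^2=0.$$
The last equation excludes $z=0$. The only equilibrium is therefore $(-1/\delta,\,0,\,g/\delta+a\delta)$. Its eigenvalues are $-1/\delta$ and the roots of
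$$\zeta^2+\delta\zeta+g+a\delta^2=0,$$
so it is asymptotically stable.

For fixed $g$, the orbit segments of (2) from $Q$ to $\Sigma$, with $\lambda\in I$, fill a compact set and cross $\Sigma$ transversally. As $\delta\to0$, the return map of (3) thus converges with all derivatives to that of (2). The proof of (a)–(d) applies unchanged. A neighborhood of the equilibrium lies in its own basin, so the attractors are hidden. This completes the proof of Theorem 2. ∎

In summary, we have proved that the saddle-node route proposed in [5] occurs in system (1) and in a quadratic flow with one stable equilibrium. It leads on to hidden chaotic attractors and to infinitely many coexisting hidden cycles. In the parameters of (1), the saddle-node curve satisfies
$$\tfrac12-\alpha_{SN}\beta=(\gamma/\beta)^{2/(2c+1)+o(1)},$$
and the first period doubling satisfies
$$\frac{1-2\alpha_{PD}\beta}{1-2\alpha_{SN}\beta}\longrightarrow\Big(\frac{\lambda_{SN}}{\lambda_{PD}}\Big)^{1/(2c+1)}\qquad(\gamma/\beta\to0).$$

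The results are asymptotic, and we give no explicit bound on $\gamma/\beta$. They do not cover the values $\beta=1.1$, $\gamma=0.1$ computed in [5], or the Wang–Chen system. Part (a) describes the orbits through $Q$ rather than the whole phase space. Part (b) gives any prescribed finite number of doubled cycles rather than the entire cascade.

**References**

[1] G. A. Leonov and N. V. Kuznetsov, Int. J. Bifurcation Chaos **23**, 1330002 (2013).

[2] X. Wang and G. Chen, Commun. Nonlinear Sci. Numer. Simul. **17**, 1264 (2012).

[3] S. Jafari, J. C. Sprott, and S. M. R. H. Golpayegani, Phys. Lett. A **377**, 699 (2013).

[4] N. V. Stankevich, N. V. Kuznetsov, G. A. Leonov, and L. O. Chua, arXiv:1710.02677.

[5] S. Kumarasamy, M. Banerjee, V. Varshney, M. D. Shrimali, N. V. Kuznetsov, and A. Prasad, arXiv:2303.09888.

[6] Z. Wei, I. Moroz, and A. Liu, Turk. J. Math. **38**, 672 (2014).

[7] M. R. Cândido and J. Llibre, Math. Comput. Simul. **151**, 54 (2018).

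[8] S. Huan, Q. Li, and X.-S. Yang, Int. J. Bifurcation Chaos **23**, 1350002 (2013).

[9] T. Caby, arXiv:2611.23279.

[10] R. C. Lock, Q. J. Mech. Appl. Math. **4**, 42 (1951).

[11] H. P. F. Swinnerton-Dyer and C. T. Sparrow, J. Differential Equations **119**, 336 (1995).

[12] M. Wechselberger, SIAM J. Appl. Dyn. Syst. **4**, 101 (2005).

[13] K. U. Kristiansen, arXiv:2003.06817.

[14] J. Guckenheimer, M. Wechselberger, and L.-S. Young, Nonlinearity **19**, 701 (2006).

[15] P. Collet and J.-P. Eckmann, *Iterated Maps on the Interval as Dynamical Systems* (Birkhäuser, 1980).

[16] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer, 2004), Chaps. 4 and 5.

[17] J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, 1993).

[18] P. Berger, *Abundance of non-uniformly hyperbolic Hénon-like endomorphisms*, Astérisque **410** (2019), Main Theorem; arXiv:0903.1473.

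[19] M. Benedicks and L. Carleson, Ann. Math. **133**, 73 (1991); L. Mora and M. Viana, Acta Math. **171**, 1 (1993).

[20] S. E. Newhouse, Publ. Math. IHÉS **50**, 101 (1979); C. Robinson, Commun. Math. Phys. **90**, 433 (1983).
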